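\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=640pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,url}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rf}{\mathrm{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mlt}{\mathrm{ML}_2}
\newcommand{\Th}{\mathbf{Th}_\psi}
\newcommand{\One}{\mathbf{One}_\psi}
\newcommand{\Mod}{(\mathbf{Mod}_\psi)_{tr}}
\newcommand{\To}{\Rightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Two-dimensional models of type theory via unique lifting}
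\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garner's theorem that two-dimensional type theory has
a sound and complete semantics in $2$-categories, under which theories and
models form equivalent categories. A single unique lifting property takes the
place of the syntactic calculations in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional type theory, $\mlt$, is intensional Martin-L\"of type theory
with two additions: identity types are discrete, and function extensionality
holds propositionally. It was introduced by Garner~\cite{Ga}, who gave it a
$2$-categorical semantics generalising the groupoid model of~\cite{HS}. In this
semantics identity proofs are $2$-cells, dependent projections are normal
isofibrations, identity types are arrow objects, and the other type formers are
biadjoints. The main theorem of~\cite{Ga} says that every theory over $\mlt$ has
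a classifying model; that every model has a sound internal language; and that
these constructions give an equivalence between theories and models. We give a
simpler proof of all three assertions, for the same notions of theory, model and
morphism.

Most of the work in~\cite{Ga} goes into the classifying model. An elimination
rule for identity contexts is derived by a double induction, and the $2$-cells
are obtained from a $2$-category of internal groupoids. The $2$-pullback and
arrow object properties are then read off from explicit formulae for the action
of substitution and transport on identity proofs, and the stability of the
isofibrations is checked by unfolding the double induction. Soundness uses a
separate study of diagonal fillers under pullback, and the equivalence is given
in outline.

We need none of these steps. Call a map of contexts \emph{anodyne} if terms
extend along it. In $\mlt$, terms of an identity type extend \emph{uniquely}, and
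so a $2$-cell may be constructed, or an equation between $2$-cells checked, after
restriction along an anodyne map. This puts in categorical form an appeal to
elimination and discreteness that recurs throughout~\cite{Ga}. In this form it
applies to contexts of any length and to all three eliminators, and it has three
consequences. First, the $2$-category axioms follow from one argument, and the
$2$-pullback and arrow object properties from elementary facts about groupoids.
Secondly, transport can be chosen to be stable, so that its definition never has
to be unfolded. Thirdly, the $2$-cells of a model are determined by its
one-dimensional structure, and this gives the equivalence.

Several of our ingredients are known. The reading of identity elimination as a
lifting property is due to Awodey and Warren~\cite{AW} and to Gambino and
Garner~\cite{GG}; the treatment of anodyne maps is standard in Joyal's theory of
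tribes~\cite{Jo}; and our path objects are Garner's identity contexts. That all
diagrams of composites commute for one reason is the idea behind the weak
$\omega$-groupoids of~\cite{BG,Lu}. The closest precedent for
Propositions~\ref{twocat} and~\ref{extension} is the work of den
Besten~\cite[\S3]{Be}, who enriches path categories in groupoids, and extends
functors between them, using fillers that are unique up to homotopy. Our
arguments there are strict versions of his. His setting has neither definitional
computation rules nor strict substitution, with which the rest of the theorem is
concerned. We derive the eliminators from transport and contractions, as in
Coquand's note~\cite{Co}, and abstraction from the unit type, as in~\cite{Ga}.
Spadetto~\cite{Sp} has extended Garner's semantics to theories whose computation
rules hold only propositionally; we do not treat that case.

Section~\ref{defs} recalls the definitions and states the theorem. It also states
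the one result we assume, the ordinary one-dimensional semantics of dependent
types, which is likewise assumed in~\cite{Ga}. Sections~\ref{structural}
and~\ref{logical} construct the classifying model. Section~\ref{internal}
constructs the internal language and proves the equivalence.

\section{Two-dimensional type theory and its models}\label{defs}

\subsection{The calculus}
We assume the usual structural rules and write $=$ for definitional equality.
The calculus $\mlt$ of~\cite[\S2]{Ga} has the following operations. Each is
available in any ambient context and commutes with substitution in it.
\begin{itemize}
\item A type $\one$ and a term $\star:\one$. Given a family $C(z)$ over $\one$
and $d:C(\star)$, a term $\mathrm U_d(z):C(z)$ with $\mathrm U_d(\star)=d$.
\item Types $\Sigma(A,B)$ and pairs $\pair{a,b}$. Given $C(z)$ and
$d(x,y):C(\pair{x,y})$, a term $\mathrm E_d(z):C(z)$ with
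$\mathrm E_d(\pair{x,y})=d(x,y)$.
\item Types $\Id_A(a,b)$ and terms $\rf(a):\Id_A(a,a)$. Given $C(x,y,p)$ and
$d(x):C(x,x,\rf x)$, a term $\mathrm J_d(x,y,p):C(x,y,p)$ with
$\mathrm J_d(x,x,\rf x)=d(x)$.
\item Types $\Pi(A,B)$, with abstraction and application satisfying
$(\lambda f)\cdot a=f(a)$.
\end{itemize}
Identity types are \emph{discrete}: if $p,q:\Id_A(a,b)$ and $\omega:\Id(p,q)$,
then $p=q$ and $\omega=\rf(p)$. Finally, for $m,n:\Pi(A,B)$ and $p:\Id(m,n)$, let
$p\ast a:\Id(m\cdot a,n\cdot a)$ be the term defined by $\mathrm J$ from
$\rf(m)\ast a=\rf(m\cdot a)$. Then for $x:A\vdash H(x):\Id(m\cdot x,n\cdot x)$
there is a term $\ext(m,n,H):\Id(m,n)$, and
\begin{equation}\label{extrules}
\ext(m,m,[x]\,\rf(m\cdot x))=\rf(m),\qquad \ext(m,n,H)\ast x=H(x).
\end{equation}
A \emph{theory} is obtained from $\mlt$ by adjoining, in stages, well-formed
constants and equations for types and terms.

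\subsection{One-dimensional models}
A \emph{category with attributes}, or equivalently a full split comprehension
category, has a small category $\C$ of contexts with a terminal object $1$, a
presheaf of types, and a \emph{projection} $\pi_A\colon\Gamma.A\to\Gamma$ for
each type $A$ over $\Gamma$. For $h\colon\Delta\to\Gamma$ it has maps
$h.A\colon\Delta.h^*A\to\Gamma.A$, functorial in $h$, which exhibit $\pi_{h^*A}$
as a pullback of $\pi_A$. We call these pullbacks \emph{substitution squares}. A
\emph{term} of $A$ is a section of $\pi_A$, so a map $X\to\Gamma.A$ is a pair
$(f,a)$ with $f\colon X\to\Gamma$ and $a$ a term of $f^*A$. We use variables to
describe such data and usually suppress weakening. A \emph{morphism} preserves
all this structure strictly. The \emph{tree condition} says that each context is
$1.A_1\dots A_n$ for a unique sequence of types.

A \emph{$1$-model} is a category with attributes equipped with the operations of
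$\mlt$, commuting with substitution and satisfying the rules above. We write
$I_A=\Gamma.A.A.\Id_A$, with its two projections $s,t\colon I_A\to\Gamma.A$. The
introduction rules give maps
\[
r_A\colon\Gamma.A\to I_A,\qquad \star\colon\Gamma\to\Gamma.\one,\qquad
i\colon\Gamma.A.B\to\Gamma.\Sigma(A,B).
\]
A \emph{pseudo-morphism} of $1$-models is a morphism of categories with
attributes that preserves every operation except possibly $\mathrm U$,
$\mathrm E$, $\mathrm J$ and $\lambda$. Let $\One$ be the category of $1$-models
with the tree condition and pseudo-morphisms.

\begin{Thm}[One-dimensional semantics]\label{onedim}
The contexts, types and terms of a theory $S$, modulo definitional equality, form
a $1$-model $\MM(S)$ with the tree condition. Conversely, given a $1$-model
$\MM$, let $L(\MM)$ be the theory with a constant for each type and term of $\MM$
over a context $1.A_1\dots A_n$, and with equations saying that the structural
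and logical operations act on the constants as they do in $\MM$. Then each type
or term of $L(\MM)$ is definitionally equal to exactly one such constant. In
particular, $\MM(L(\MM))\cong\MM$ when $\MM$ satisfies the tree condition.
\end{Thm}

This is the standard term model construction together with the soundness of
interpretation in a model with strict substitution. See~\cite{Ca,Ho,Pi},
and~\cite{Ue} for a treatment allowing general operations and equations. It
involves no $2$-cells.

The category $\Th$ of~\cite[\S5.7]{Ga} has theories as objects. Its maps
$S\to T$ are the translations, taken modulo definitional equality, that commute
with all rules except possibly those for $\mathrm U$, $\mathrm E$, $\mathrm J$
and $\lambda$. These are just the pseudo-morphisms $\MM(S)\to\MM(T)$. So by
Theorem~\ref{onedim}, $\MM(-)$ and $L(-)$ give an equivalence
\begin{equation}\label{thone}
\Th\simeq\One .
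\end{equation}

\subsection{Two-dimensional models}
In a $2$-category we write $\circ$ for vertical composition, and juxtaposition
for whiskering. A $2$-cell $\alpha$ into an object $z\colon Z\to\Gamma$ of a
slice is \emph{over $\Gamma$} if $z\alpha$ is an identity. An \emph{injective
equivalence} is a map $e$ with a retraction $k$ and an invertible $2$-cell
$\theta\colon\id\To ek$ such that $\theta e$ and $k\theta$ are identities. A
\emph{surjective equivalence} of categories is a fully faithful functor with a
chosen section of its object function.

\begin{Defn}\label{model}
A \emph{$2$-model} is a category with attributes in which $\C$ underlies a
$2$-category with invertible $2$-cells, together with the following.
\begin{enumerate}[(M1)]
\item The object $1$ is $2$-terminal and the substitution squares are
$2$-pullbacks. Thus substitution $h^*$ acts on $2$-cells over $\Gamma$ between
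extensions of $\Gamma$. We call a choice of data \emph{stable} if it commutes
with every $h^*$.

\item Each projection $\pi_B\colon\Theta.B\to\Theta$ has a \emph{normal
cleavage}. That is, for $g\colon X\to\Theta.B$ and $\alpha\colon f\To\pi_Bg$ we
are given a $2$-cell $\sigma(\alpha,g)$ with target $g$ and
$\pi_B\sigma(\alpha,g)=\alpha$, which commutes with precomposition in $X$ and is
an identity when $\alpha$ is. Moreover, if $\Theta=\Gamma.A$ and
$h\colon\Delta\to\Gamma$, then for $g\colon X\to\Delta.h^*A.h^*B$ and $\alpha$
\emph{over $\Delta$} we have
\begin{equation}\label{stab}
(h.A.B)\,\sigma(\alpha,g)=\sigma\big((h.A)\alpha,\,(h.A.B)g\big).
\end{equation}

\item There is a stable choice of types $\Id_A$ over $\Gamma.A.A$ and $2$-cells
$\kappa_A\colon s\To t\colon I_A\to\Gamma.A$ over $\Gamma$, such that for each
$X\to\Gamma$ the induced functor
$\C/\Gamma(X,I_A)\to\C/\Gamma(X,\Gamma.A)^{\mathbf 2}$ into the category of
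arrows is an isomorphism.

\item There is a stable choice of types $\one$, terms $\star$, and surjective
equivalence structures on the functors
$(-)\star\colon\C/\Gamma(\Gamma.\one,\Gamma.C)\to\C/\Gamma(\Gamma,\Gamma.C)$.

\item There is a stable choice of types $\Sigma(A,B)$, injective equivalences
$i\colon\Gamma.A.B\to\Gamma.\Sigma(A,B)$ in $\C/\Gamma$, and surjective
equivalence structures on the functors
\[
(-)i\colon\C/\Gamma(\Gamma.\Sigma(A,B),\Gamma.C)\to\C/\Gamma(\Gamma.A.B,\Gamma.C).
\]

\item There is a stable choice of types $\Pi(A,B)$, maps
$\epsilon\colon\Gamma.A.\Pi(A,B)\to\Gamma.A.B$ over $\Gamma.A$, and surjective
equivalence structures on the functors
\[
\epsilon\,\pi_A^*(-)\colon\C/\Gamma(\Gamma.C,\Gamma.\Pi(A,B))\to
\C/\Gamma.A(\Gamma.A.C,\Gamma.A.B).
\]
\end{enumerate}
A \emph{pseudo-morphism} of $2$-models is a morphism of categories with
attributes, with an extension of its functor to a $2$-functor, which preserves
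$\Id_A$, $\kappa_A$, $\one$, $\star$, $\Sigma$, $i$, $\Pi$ and $\epsilon$. We
write $\Mod$ for the category of $2$-models with the tree condition and
pseudo-morphisms.
\end{Defn}

\begin{Rk}
This is the definition of~\cite[\S4.6]{Ga} with one redundancy removed. There a
model also has a $2$-fibration of types over $\C$, with a $2$-fully faithful
comprehension into $\C^{\mathbf 2}$. Its total $2$-category is therefore
determined up to isomorphism: the objects are the types, and the hom-groupoids
are $\C^{\mathbf 2}(\pi_A,\pi_B)$. Conversely, this description always gives a
globally split $2$-fibration. Indeed, the substitution squares are
$2$-cartesian by (M1), and a $2$-cell $\alpha\colon f\To g$ lifts at a square
$(g,g')\colon\pi_A\to\pi_B$ to $(\alpha,\sigma(\alpha\pi_A,g'))$. Axioms
(M4)--(M6) spell out Garner's retract biadjunctions. In (M5) we have used (M1) to
identify maps $B\to\pi_A^*C$ over $\Gamma.A$ with maps $\Gamma.A.B\to\Gamma.C$
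over $\Gamma$.
\end{Rk}

\begin{Thm}[Garner]\label{main}\leavevmode
\begin{enumerate}[(i)]
\item \emph{Completeness.} For each theory $S$, the category with attributes
$\MM(S)$ underlies a $2$-model $\CC(S)$ with the same type formers.
\item \emph{Soundness.} Each $2$-model $\CC$ has an internal language $S(\CC)$: a
theory whose types and terms, modulo definitional equality, are exactly those of
$\CC$ over the contexts $1.A_1\dots A_n$, with the same type formers.
\item These constructions extend to an equivalence $\Th\simeq\Mod$.
\end{enumerate}
\end{Thm}

\section{The classifying model: structural aspects}\label{structural}

In this section and the next we fix a $1$-model $\MM$ with the tree condition,
and extend it to a $2$-model $\CC(\MM)$.

\subsection{Unique lifting}
A \emph{display map} is a composite of projections and isomorphisms. It is
\emph{discrete} if the projections can all be taken to be those of identity types
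$\Id_A(a,b)$. Both classes are stable under pullback. By the tree condition each
$\Gamma\to1$ is a display map, so $\C$ has finite products and the product
projections are display maps.

\begin{Defn}
A map $e\colon X\to Y$ is \emph{anodyne} if, for each type $C$ over $Y$, every
term of $e^*C$ is $e^*c$ for some term $c$ of $C$. The \emph{degeneracies} are
the smallest class of maps that contains the isomorphisms and the maps $r_A$, and
is closed under composition and under pullback along display maps.
\end{Defn}

A pseudo-morphism of $1$-models preserves display maps, their pullbacks and the
maps $r_A$. It therefore preserves degeneracies.

\begin{Lem}\label{lifting}\leavevmode
\begin{enumerate}[(i)]
\item The maps $r_A$, $\star$ and $i$ are anodyne. Anodyne maps are closed under
composition and under pullback along display maps. In particular, degeneracies
are anodyne.
\item A commutative square from an anodyne map to a discrete map has exactly one
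diagonal filler.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The first sentence restates the elimination and computation rules, and
closure under composition is clear. Let $e\colon X\to Y$ be anodyne, let $C$ be a
type over $Y.A$, and let $d$ be a term of $(e.A)^*C$. Then $\lambda d$ is a term
of $e^*\Pi(A,C)$, so it extends to a term $m$ of $\Pi(A,C)$, and $m\cdot x$
extends $d$. Thus $e.A$ is anodyne.

(ii) Treating one projection at a time, and pulling it back along the bottom of
the square, we must show that terms of an identity type $D$ extend uniquely along
an anodyne map $e$. They extend by definition. If $p,q:D$ satisfy $e^*p=e^*q$,
then $\rf(e^*p)$ extends to a term of $\Id_D(p,q)$, and so $p=q$ by discreteness.
\end{proof}

\subsection{Path objects}\label{paths}

\begin{Defn}
A \emph{path object} for $\Gamma$ is a factorisation of the diagonal as a
degeneracy $r\colon\Gamma\to P$ followed by a discrete map
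$(s,t)\colon P\to\Gamma\times\Gamma$. A \emph{transport} along it, for a type $A$
over $\Gamma$, is a term $p:P,\ b:A(tp)\vdash\tau(p,b):A(sp)$ with
$\tau(rx,b)=b$.
\end{Defn}

\begin{Lem}\label{pathext}
Given a path object $P$ for $\Gamma$ and a transport $\tau$ for $A$, the context
\[
P^\tau=\big(p:P,\ a:A(sp),\ b:A(tp),\ q:\Id(a,\tau(p,b))\big)
\]
is a path object for $\Gamma.A$. Its degeneracy is $jr_A$, where
$j\colon I_A\to P^\tau$ is the degeneracy $j(x,a,b,q)=(rx,a,b,q)$.
\end{Lem}

\begin{proof}
Since $\tau(rx,b)=b$, the map $j$ is the pullback of $r$ along the display map
$P^\tau\to P$. The map $P^\tau\to\Gamma.A\times\Gamma.A$ is the projection of an
identity type followed by a pullback of $(s,t)$, so it is discrete.
\end{proof}

\begin{Lem}\label{strings}
Given a path object $P$ for $\Gamma$, let
$P_n=P\times_\Gamma\dots\times_\Gamma P$ be the object of composable strings of
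length $n\geq1$. Then $r_n=(r,\dots,r)\colon\Gamma\to P_n$ is a degeneracy.
\end{Lem}

\begin{proof}
We argue by induction, showing also that the last vertex $t_n\colon P_n\to\Gamma$
is a display map. The last factor $P_{n+1}\to P$ is a pullback of $t_n$, so it
and $t_{n+1}$ are display maps. The pullback of $r$ along it is
$(\id,rt_n)\colon P_n\to P_{n+1}$, and this composes with $r_n$ to give
$r_{n+1}$.
\end{proof}

For $A$ over $\Gamma$ and $B$ over $\Gamma.A$ we have the \emph{Leibniz term}
\[
x,y:A,\ q:\Id(x,y),\ b:B(y)\ \vdash\
q^*b:=\mathrm J_{[x]\lambda b.b}(x,y,q)\cdot b\ :\ B(x).
\]
It satisfies $\rf(x)^*b=b$ and commutes with substitution in $\Gamma$.

We now choose, by recursion on the length of $\Gamma$, a path object $P\Gamma$
and a transport $\tau_A$ along it for each type $A$ over $\Gamma$. Put $P1=1$,
with identity transports, and $P(\Gamma.A)=(P\Gamma)^{\tau_A}$. If $B$ is a type
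over $\Gamma.A$, the pullback of $j$ along the projection of $t^*B$ is anodyne.
We may thus extend the Leibniz term along it to a term $\tau_B$, so that
\begin{equation}\label{choice}
\tau_B\big(j(z,x,y,q),\,b\big)=q^*b\qquad(z:\Gamma).
\end{equation}
This is a transport, because the degeneracy of $P(\Gamma.A)$ is $jr_A$.
Equation~\eqref{choice} is all that we shall need to know about it.

\subsection{The $2$-category of contexts}
A \emph{$2$-cell} $\alpha\colon f\To g\colon X\to\Gamma$ is given by a lifting of
$(f,g)$ to a map $X\to P\Gamma$, which we say \emph{classifies} $\alpha$. The
identity $\id_f$ is classified by $rf$, and the \emph{restriction} $\alpha e$
along a map $e$ is given by precomposition. Every $2$-cell into $\Gamma$ is
uniquely a restriction of the \emph{generic} one $\kappa_\Gamma\colon s\To t$,
classified by the identity of $P\Gamma$. Likewise $P_n\Gamma$ carries the generic
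string of $n$ composable $2$-cells, and this restricts along $r_n$ to a string of
identities. Lemma~\ref{lifting}(ii), applied to $(s,t)$, gives the following.
\begin{equation}\tag{$\ast$}\label{star}
\parbox{0.85\textwidth}{\itshape If $e\colon X\to Y$ is anodyne and
$f,g\colon Y\to\Gamma$, then $\alpha\mapsto\alpha e$ is a bijection from
$2$-cells $f\To g$ to $2$-cells $fe\To ge$.}
\end{equation}

\begin{Prop}\label{twocat}
These data extend to a $2$-category structure on $\C$ in which every $2$-cell is
invertible and $1$ is $2$-terminal.
\end{Prop}

\begin{proof}
We define the composite of the generic pair on $P_2\Gamma$, the inverse
$\kappa_\Gamma^{-1}$, and the whiskering $h\kappa_\Gamma$ by
$h\colon\Gamma\to\Delta$. By~\eqref{star}, in each case there is a unique $2$-cell
with the required source and target that restricts to an identity along $r_2$ or
$r$. We take this one, and define the general $\beta\circ\alpha$, $\alpha^{-1}$
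and $h\alpha$ by restriction along classifying maps. All three operations then
commute with restriction and send identities to identities.

Consider the groupoid laws and the laws
\[
h(\beta\circ\alpha)=h\beta\circ h\alpha,\qquad k(h\alpha)=(kh)\alpha,\qquad
\id_\Gamma\,\alpha=\alpha.
\]
Each equates two parallel $2$-cells built by our operations from a composable
string of length $n\leq3$. It is enough to check it for the generic string, and
by~\eqref{star} to do so after restriction along $r_n$. There both sides are
identities.

It remains to check the interchange law
$\beta g\circ h\alpha=k\alpha\circ\beta f$ for
$\alpha\colon f\To g\colon X\to\Gamma$ and $\beta\colon h\To k\colon\Gamma\to\Delta$.
Take $\alpha$ generic and restrict along $r$; the law becomes
$\beta\circ\id_h=\id_k\circ\beta$, which holds. Finally, $1$ is $2$-terminal
because $P1=1$.
\end{proof}

\subsection{Projections and substitution}
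By the definition of $P(\Gamma.A)$, a $2$-cell $(f,a)\To(g,b)\colon X\to\Gamma.A$
is a pair $(\alpha,q)$, where $\alpha\colon f\To g$ and $q$ is a term of
$\Id(a,\tau_A(\alpha,b))$. Here $\alpha$ also stands for its classifying map.

\begin{Lem}\label{vertical}\leavevmode
\begin{enumerate}[(i)]
\item We have $\pi_A(\alpha,q)=\alpha$. Hence the $2$-cells $(f,a)\To(f,b)$ over
$\Gamma$ are the pairs $(\id_f,q)$ with $q:\Id_{f^*A}(a,b)$. Each is uniquely a
restriction of $\kappa_A:=\kappa_{\Gamma.A}\,j$.
\item For $h\colon\Delta\to\Gamma$ and a $2$-cell $(\id_f,q)$ into $\Delta.h^*A$,
we have $(h.A)(\id_f,q)=(\id_{hf},q)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Each equation relates parallel $2$-cells and commutes with restriction. The
generic instances have domains $P(\Gamma.A)$ and $I_{h^*A}$ respectively, and both
sides restrict to identities along $r$ and $r_{h^*A}$ respectively. Now
apply~\eqref{star}. The rest of (i) follows from the description of $j$.
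\end{proof}

\begin{Prop}\label{isofib}
Axioms \textup{(M1)} and \textup{(M2)} hold.
\end{Prop}

\begin{proof}
For $\alpha\colon f\To g$ and a term $b$ of $g^*B$, put
\[
\sigma(\alpha,(g,b))=\big(\alpha,\ \rf(\tau_B(\alpha,b))\big)\colon
(f,\tau_B(\alpha,b))\To(g,b).
\]
This lies above $\alpha$ by Lemma~\ref{vertical}(i), commutes with restriction,
and is an identity when $\alpha$ is. So it is a normal cleavage.

In the situation of~\eqref{stab}, write $\alpha=(\id_f,q)\colon(f,a)\To(f,a')$
and $g=(f,a',b)$. By~\eqref{choice}, Lemma~\ref{vertical}(ii) and the stability
of the Leibniz term, both sides of~\eqref{stab} have source $(hf,a,q^*b)$. They
are therefore parallel. The generic instance has domain $I_{h^*A}.t^*h^*B$, and
along the pullback of $r_{h^*A}$ to this context both sides restrict to
identities. So they are equal by~\eqref{star}.

To see that a substitution square is a $2$-pullback, fix maps
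$(f,a),(g,b)\colon X\to\Delta.h^*A$ and a $2$-cell $\alpha\colon f\To g$. We must
show that whiskering by $h.A$ is a bijection from the $2$-cells $(f,a)\To(g,b)$
above $\alpha$ to the $2$-cells $(hf,a)\To(hg,b)$ above $h\alpha$. Let
$\sigma=\sigma(\alpha,(g,b))$. Composing with $\sigma^{-1}$ on one side and with
$(h.A)\sigma^{-1}$ on the other reduces us to the case $\alpha=\id_f$, and this is
Lemma~\ref{vertical}(ii).
\end{proof}

\section{The classifying model: logical aspects}\label{logical}

\subsection{Identity types}
We first record the form that~\eqref{star} takes in a slice.

\begin{Lem}\label{slice}
Let $e\colon X\to Y$ be an anodyne map over $\Gamma$. For each
$z\colon Z\to\Gamma$, the functor $(-)e\colon\C/\Gamma(Y,Z)\to\C/\Gamma(X,Z)$ is
fully faithful. If $k$ is a retraction of $e$ over $\Gamma$, there is a unique
$\theta$ making $(e,k,\theta)$ an injective equivalence in $\C/\Gamma$.
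\end{Lem}

\begin{proof}
If $\alpha e$ is over $\Gamma$ then $z\alpha$ restricts to an identity, so is an
identity. The first claim thus follows from~\eqref{star}. It gives a unique
$\theta\colon\id\To ek$ over $\Gamma$ with $\theta e$ an identity; and $k\theta$
is an identity because $k\theta e$ is.
\end{proof}

\begin{Prop}
Axiom \textup{(M3)} holds.
\end{Prop}

\begin{proof}
The $2$-cells $\kappa_A$ are stable by Lemma~\ref{vertical}(ii). Fix
$X\to\Gamma$, put $G=\C/\Gamma(X,\Gamma.A)$, and consider
\[
G\xrightarrow{\ r_A(-)\ }\C/\Gamma(X,I_A)\xrightarrow{\ \Phi\ }G^{\mathbf 2},
\]
where $\Phi$ is induced by $\kappa_A$. The first functor is an equivalence by
Lemma~\ref{slice}, since $r_A$ has the retraction $s$. As $\kappa_Ar_A$ is an
identity, the composite is the diagonal, and this is an equivalence because $G$
is a groupoid. Hence $\Phi$ is an equivalence. It is bijective on objects by
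Lemma~\ref{vertical}(i), and so is an isomorphism.
\end{proof}

\subsection{Unit and sum types}

\begin{Prop}
Axioms \textup{(M4)} and \textup{(M5)} hold.
\end{Prop}

\begin{proof}
The maps $\star$ and $i$ are anodyne, so restriction along either is fully
faithful by Lemma~\ref{slice}. The operations $d\mapsto\mathrm U_d$ and
$d\mapsto\mathrm E_d$ are stable sections on objects. The two projections out of
$\Sigma(A,B)$, defined by $\mathrm E$, give a stable retraction of $i$.
Lemma~\ref{slice} supplies $\theta$, which is stable because it is unique.
\end{proof}

\subsection{Product types}
Let $\epsilon$ be the map given by application, and consider the functor
\begin{equation}\label{ev}
\ev=\epsilon\,\pi_A^*(-)\colon\C/\Gamma(\Gamma,\Gamma.\Pi(A,B))\to
\C/\Gamma.A(\Gamma.A,\Gamma.A.B).
\end{equation}
The objects of these groupoids are terms, and by (M3) their arrows are terms of
identity types. On objects, $\ev(m)=m\cdot x$.

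\begin{Lem}\label{evlemma}
For $p:\Id(m,n)$ we have $\ev(p)=p\ast x$.
\end{Lem}

\begin{proof}
Both sides commute with substitution, so we may take $m$, $n$ and $p$ to be
variables. The two sides are then terms of an identity type in the context
$(\Gamma,x,m,n,p)$, and both restrict to $\rf(m\cdot x)$ along $r_{\Pi(A,B)}$. By
Lemma~\ref{lifting}(ii) they are equal.
\end{proof}

This proof uses only (M1), (M3), the stability of $\epsilon$, the eliminator
$\mathrm J$ and discreteness. We shall use it again in \S\ref{products}.

\begin{Prop}\label{prods}
Axiom \textup{(M6)} holds, and $\ext$ is inverse to the action of $\ev$ on
arrows.
\end{Prop}

\begin{proof}
By (M1), and after exchanging $A$ and $C$, the functor in (M6) is the instance of
$\ev$ in the context $\Gamma.C$. Abstraction is a stable section of it on objects.
By Lemma~\ref{evlemma} and the second equation of~\eqref{extrules},
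$\ev(\ext(m,n,H))=H$. Conversely, $\ext(m,n,[x]\,p\ast x)=p$ holds for $p=\rf(m)$
by the first equation of~\eqref{extrules}, and so for all $p$ by
Lemma~\ref{lifting}(ii).
\end{proof}

This completes the construction of the $2$-model $\CC(\MM)$.

\section{The internal language and the equivalence}\label{internal}

Now let $\CC$ be any $2$-model, not necessarily satisfying the tree condition. We
make its category with attributes into a $1$-model $|\CC|$. The type formers,
the term $\star$ and pairing are those given by (M3)--(M6).

\subsection{Identity proofs and the Leibniz rule}
By (M3), the terms of $\Id_{f^*A}(a,b)$ correspond to the $2$-cells
$(f,a)\To(f,b)\colon X\to\Gamma.A$ over $\Gamma$, compatibly with substitution.
We identify the two, and put $\rf(a)=\id_a$.

\begin{Prop}\label{leibniz}
The identity types of $\CC$ are discrete. Moreover, for $p:\Id_A(a,a')$ and
$b:B(a')$ there is a stable choice of term $p^*b:B(a)$ with $\rf(a)^*b=b$.
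\end{Prop}

\begin{proof}
Let $p,q$ be terms of $D=\Id_A(a,a')$ and let $\omega\colon p\To q$ be a $2$-cell
over $\Gamma$. Whiskering by the map $\Gamma.D\to I_A$ gives a $2$-cell $\omega'$
over $\Gamma.A.A$. By (M3), this is a commutative square joining
$p\colon a\To a'$ to $q\colon a\To a'$ whose other two sides are identities. So
$p=q$ and $\omega'$ is an identity; by (M1), so is $\omega$.

Define $p^*b$ by letting $(a,p^*b)\colon\Gamma\to\Gamma.A.B$ be the source of
$\sigma(p,g)$, where $g=(a',b)$. Normality gives $\rf(a)^*b=b$. For
$h\colon\Delta\to\Gamma$, equation~\eqref{stab} gives
\[
(h.A.B)\,\sigma(h^*p,h^*g)=\sigma(ph,gh)=\sigma(p,g)h,
\]
and taking sources proves stability.
\end{proof}

\subsection{Elimination rules}

\begin{Prop}
There are stable operations $\mathrm U$, $\mathrm E$ and $\mathrm J$ in $\CC$
satisfying their computation rules.
\end{Prop}

\begin{proof}
In each case we give a stable identity proof that reduces to $\rf$ on the
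introduction form, and apply the Leibniz rule to it. Stability and the
computation rule then follow from Proposition~\ref{leibniz}.

For the unit type, (M4) with $C=\one$ gives a unique $2$-cell
$\theta\colon\id\To\star\,\pi_\one$ over $\Gamma$ such that $\theta\star$ is an
identity. It is stable by uniqueness, and is a term $\theta(z):\Id(z,\star)$ with
$\theta(\star)=\rf(\star)$. Put $\mathrm U_d(z)=\theta(z)^*d$.

For sums, the injective equivalence of (M5) consists of stable terms $z.1$ and
$z.2$ with $\pair{x,y}.1=x$ and $\pair{x,y}.2=y$, and a stable term
$\theta(z):\Id(z,\pair{z.1,z.2})$ with $\theta(\pair{x,y})=\rf\pair{x,y}$. Put
$\mathrm E_d(z)=\theta(z)^*d(z.1,z.2)$.

For identity types, (M3) gives a unique $2$-cell
$\theta\colon\id\To r_As\colon I_A\to I_A$ over $\Gamma$ with $s\theta=\id_s$ and
$t\theta=\kappa_A^{-1}$. By the uniqueness in (M3), $\theta$ is stable and
$\theta r_A$ is an identity. Whiskering $\theta$ by the pairing map
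$I_A\to\Gamma.A.\Sigma(A,\Id_A)$ gives a $2$-cell over $\Gamma.A$, that is, a
stable term
\[
\zeta(x,y,p):\Id\big(\pair{y,p},\pair{x,\rf x}\big)\qquad\text{with}\qquad
\zeta(x,x,\rf x)=\rf\pair{x,\rf x}.
\]
Put $\mathrm J_d(x,y,p)=\zeta(x,y,p)^*d(x)$, where the Leibniz rule is applied to
the family $C(x,z.1,z.2)$ over $z:\Sigma y.\,\Id(x,y)$.
\end{proof}

\begin{Rk}
In~\cite[\S5.2]{Ga}, the stability of $\mathrm J$ is deduced from~\eqref{stab}
with the dependent context $A.A.\Id_A$ in place of the type $A$. Passing through
a sum lets us use~\eqref{stab} only in the form in which it is postulated. The
choice of $\mathrm J$ does not affect the isomorphism class of the internal
language in $\Th$.
\end{Rk}

\subsection{Product types}\label{products}
Define $\ev$ by~\eqref{ev}, and define application by $m\cdot x=\ev(m)$.

\begin{Prop}
There are stable operations $\lambda$ and $\ext$ in $\CC$ satisfying the
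$\beta$-rule and~\eqref{extrules}.
\end{Prop}

\begin{proof}
Let $V$ be the functor of (M6) for $C=\one$. Let $R$ and $R'$ be the functors of
(M4) for $\Pi(A,B)$ over $\Gamma$ and for $B$ over $\Gamma.A$. Since $\star$ is
stable, $\ev\,R=R'V$. As $R$, $R'$ and $V$ are surjective equivalences, $\ev$ is
fully faithful. If $v$ and $\rho'$ are the chosen sections of $V$ and $R'$, then
$\lambda=Rv\rho'$ is a stable section of $\ev$ on objects, which gives the
$\beta$-rule.

Let $\ext(m,n,H)$ be the unique $2$-cell $m\To n$ that $\ev$ sends to $H$. It is
stable by uniqueness. The first equation of~\eqref{extrules} holds because $\ev$
preserves identities, and the second holds by the proof of Lemma~\ref{evlemma}.
\end{proof}

Thus $|\CC|$ is a $1$-model. A pseudo-morphism of $2$-models preserves the
identification of identity proofs with $2$-cells, and commutes with $\ev$. It
therefore preserves $\rf$, application and $\ext$, and we obtain a functor
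$|{-}|\colon\Mod\to\One$.

\subsection{The equivalence}
We show that $|{-}|$ is fully faithful. The point is that~\eqref{star} holds in
every $2$-model with the tree condition.

\begin{Prop}\label{represent}
Let $\CC$ satisfy the tree condition. Each context $\Gamma$ has a path object $P$
in $|\CC|$, and a $2$-cell $\kappa_\Gamma\colon s\To t$ of $\CC$ with
$\kappa_\Gamma r$ an identity, such that every $2$-cell into $\Gamma$ is
$\kappa_\Gamma u$ for a unique $u$. Consequently~\eqref{star} holds in $\CC$.
\end{Prop}

\begin{proof}
For $\Gamma=1$ take $P=1$. Suppose the result holds for $\Gamma$, and let $A$ be a
type over $\Gamma$. For $u\colon X\to P$ and $b:A(tu)$, write $(su,\tau(u,b))$ for
the source of $\sigma(\kappa_\Gamma u,(tu,b))$. As the cleavage is normal and
commutes with precomposition, this defines a transport $\tau$.

A $2$-cell $\gamma\colon(f,a)\To(g,b)$ into $\Gamma.A$ factors uniquely as a
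$2$-cell over $\Gamma$ followed by $\sigma(\pi_A\gamma,(g,b))$. By (M3), $\gamma$
thus amounts to a map $u$ classifying $\pi_A\gamma$, terms $a$ and $b$, and a term
of $\Id(a,\tau(u,b))$. This is a map into the path object $P^\tau$ of
Lemma~\ref{pathext}. The correspondence is natural in $X$, and takes the identity
$2$-cell on $\id_{\Gamma.A}$ to $jr_A$. The Yoneda lemma now gives
$\kappa_{\Gamma.A}$. The last claim follows from Lemma~\ref{lifting}(ii).
\end{proof}

\begin{Prop}\label{extension}
If $\CC$ and $\CC'$ satisfy the tree condition, then each pseudo-morphism
$F\colon|\CC|\to|\CC'|$ extends uniquely to a pseudo-morphism $\CC\to\CC'$.
\end{Prop}

\begin{proof}
For each context $\Gamma$ of $\CC$, take $P$ and $\kappa_\Gamma$ as in
Proposition~\ref{represent}. Since $Fr$ is a degeneracy, \eqref{star} gives a
unique $2$-cell $\phi_\Gamma\colon Fs\To Ft$ in $\CC'$ that restricts to an
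identity along $Fr$. Any extension of $F$ must send $\kappa_\Gamma$ to
$\phi_\Gamma$, and so must satisfy $F(\kappa_\Gamma u)=\phi_\Gamma\,Fu$. We take
this as the definition. It preserves sources, targets, identities and
restriction, and it remains to check that
\[
F(\beta\circ\alpha)=F\beta\circ F\alpha,\qquad F(h\alpha)=Fh\,F\alpha,\qquad
F\kappa_A=\kappa_{FA}.
\]
In the first two we may take the $2$-cells to be generic. The two sides of each
equation then restrict to identities along the degeneracies $Fr_2$, $Fr$ and
$Fr_A=r_{FA}$ respectively. They are therefore equal by~\eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For (i), take $\CC(S)=\CC(\MM(S))$. For (ii), take $S(\CC)=L(|\CC|)$ and apply
Theorem~\ref{onedim}.

For (iii), the functor $|{-}|\colon\Mod\to\One$ is fully faithful by
Proposition~\ref{extension}. For $\MM\in\One$, the $1$-models $|\CC(\MM)|$ and
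$\MM$ have the same category with attributes, type formers, reflexivity, $\star$,
pairing and application. By Proposition~\ref{prods} they also have the same
$\ext$. So the identity is an isomorphism $|\CC(\MM)|\cong\MM$ in $\One$. Hence
$|{-}|$ is an equivalence, and $\CC(-)$ extends to a pseudo-inverse of it.
Composing with~\eqref{thone} completes the proof.
\end{proof}

\begin{Rk}
Two refinements, not needed above, come from making the transports of
\S\ref{paths} explicit. If $\Gamma=1.A_1\dots A_n$, then $P\Gamma$ has variables
$x_l,y_l,p_l$ for $1\leq l\leq n$. Let $P^k$ be the context obtained by putting
$y_l=x_l$ and $p_l=\rf(x_l)$ for $l\leq k$. Then $P^n=\Gamma$ and $P^0=P\Gamma$,
and $P^k\to P^{k-1}$ is a pullback of $r_{A_k}$ along a display map. We may thus
obtain $\tau_B$ from the identity on $P^n$ by $n$ successive extensions, each
given by the term in $\mathrm J$, $\lambda$ and application that the proof of
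Lemma~\ref{lifting}(i) provides. The first of them is the Leibniz term.

With this choice, a translation preserving \emph{all} the operations preserves
path objects and transports, and so induces a map preserving all the structure of
Definition~\ref{model}. Conversely, such a map preserves the operations defined
in this section. This is the strict functoriality of~\cite[\S5.7]{Ga}.

Moreover, $P^k$ classifies the $2$-cells into $\Gamma$ over $1.A_1\dots A_k$. Both
$P^k$ and the restriction of $\tau_B$ to it are built by rules applied in that
ambient context, and so commute with substitution in it. The proofs of
Lemma~\ref{vertical}(ii) and Proposition~\ref{isofib} then give~\eqref{stab} with
any dependent context in place of $A$. So Theorem~\ref{main} also holds if that
stronger axiom is imposed on models.
\end{Rk}

\end{document}
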